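\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
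\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\title{Homogeneous locally conformally\\ pseudo-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the homogeneous proper locally conformally pseudo-K\"ahler manifolds of reductive Lie groups, for metrics of any signature and arbitrary isotropy groups. Such a manifold is of Vaisman type unless it is locally isomorphic to an open orbit of $\bR\times\SU(p,q)$ in the tangent bundle of complex projective space, with a metric from an explicit family. The same alternative holds for an arbitrary Lie group if the normalizer of the connected isotropy group has compact radical, or if the manifold has finite volume. In particular, a compact homogeneous example is of Vaisman type unless its signature is neutral.
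\end{abstract}

\tableofcontents

\section*{Introduction}

A locally conformally pseudo-K\"ahler manifold $(M,\omega,J)$ is a complex manifold with a Hermitian metric, possibly indefinite, whose fundamental form satisfies
\[ d\omega=\lambda\wedge\omega \]
for a closed $1$-form $\lambda$. It is called proper if $d\omega\neq0$ and of Vaisman type if $\lambda$ is parallel, see Definition \ref{lcKDef}. We are concerned with the question of when homogeneity forces $\lambda$ to be parallel.

For positive definite metrics this happens on all compact homogeneous manifolds, by Hasegawa and Kamishima \cite{HK} and Gauduchon, Moroianu and Ornea \cite{GMO} (see \cite{OV} for another proof). Alekseevsky, Cort\'es, Hasegawa and Kamishima \cite[Thm.\ 4.10]{ACHK} extended this to the proper positive definite spaces $G/H$ such that $G$ is reductive, $H$ is connected and $N_G(H)$ is compact. They also treated all signatures when $G$ is reductive and $H$ is trivial, and found non-Vaisman structures on $\mathrm{U}(2)$ and $\mathrm{GL}(2,\bR)$ \cite[Thms.\ 4.6, 4.9, 4.15]{ACHK}. Later, the positive definite homogeneous Vaisman manifolds of unimodular groups were described in \cite{AHK,CH}. The general theory in indefinite signature is studied in \cite{DD}. Homogeneous pseudo-K\"ahler manifolds which are compact or have a reductive transitive group were classified by Dorfmeister and Guan \cite{DG1,DG2}.

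Our main result, Theorem \ref{mainThm}, makes no assumption on the signature and allows non-compact and disconnected isotropy groups. It applies to a homogeneous proper locally conformally pseudo-K\"ahler manifold $M=G/H$ as soon as \emph{one} of the following holds:
\begin{enumerate}
\item[(a)] $G$ is reductive;
\item[(b)] the radical of $N_G(H^0)$ is compact, or just has relatively compact adjoint image;
\item[(c)] $M$ has finite volume.
\end{enumerate}
The conclusion is that $M$ is either of Vaisman type or belongs to an explicit list of non-Vaisman spaces, modelled on open subsets of $T\bC P^m$. Thus either of the two group-theoretic hypotheses of \cite[Thm.\ 4.10]{ACHK} can be dropped. The four-dimensional examples of \cite{ACHK} are the case $m=1$ of the list.

It follows that, under any of these assumptions, a structure of complex signature $(p,q)$ is of Vaisman type unless $p=q$ or both $p$ and $q$ are even. For compact manifolds only $p=q$ has to be excluded. Both statements are sharp (Corollaries \ref{signCor} and \ref{compactCor}). We do not classify the homogeneous spaces which satisfy none of (a), (b), (c). An example in Section \ref{consSec} shows that the alternative fails for them.

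The article is organized as follows. In the first section we translate the Vaisman condition into a linear condition on the Lie algebra. In the second we describe the Vaisman manifolds of reductive groups, using known arguments about polarizations. The third section constructs the non-Vaisman examples and computes their signatures. The classification is proved in the fourth section. With an indefinite metric the isotropy representation need not be completely reducible, so the reduction to the normalizer used in \cite{ACHK} is not available in case (a). We replace it by Lemma \ref{keyLemma}, which associates a parabolic subalgebra with the complex structure. Cases (b) and (c) are then deduced from (a). Finally, we show that for reductive groups it is enough to assume invariance of the conformal class of the metric.

\section{Homogeneous locally conformally pseudo-K\"ahler manifolds}

\subsection{Infinitesimal description}

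\begin{Def}\label{lcKDef}
A \emph{locally conformally pseudo-K\"ahler manifold} $(M,\omega,J)$ is a connected complex manifold $(M,J)$ with a non-degenerate real $(1,1)$-form $\omega$ such that $d\omega=\lambda\wedge\omega$ for a closed $1$-form $\lambda$, the \emph{Lee form}. Its metric is $g=\omega(\cdot,J\cdot)$. It is \emph{proper} if $d\omega\ne0$, and of \emph{Vaisman type} if $\nabla^g\lambda=0$. It has \emph{complex signature} $(p,q)$ if $g$ has signature $(2p,2q)$.
\end{Def}

We put $d_\lambda=d-\lambda\wedge\cdot\,$ and normalize the \emph{Reeb field} $Z$ and the \emph{Lee field} $\xi$ by $\iota_Z\omega=\lambda=g(\xi,\cdot)$. Then $\xi=JZ$, $\iota_\xi\omega=-J^*\lambda$ and $\lambda(Z)=0$. Cartan's formula reads
\begin{equation}\label{CartanEqu}
\cL_X\omega=\lambda(X)\,\omega+d_\lambda\iota_X\omega .
\end{equation}
In particular, $\cL_Z\omega=0$.

Unless stated otherwise, $M=G/H$ is proper and homogeneous. Here $G$ is a connected Lie group which preserves $\omega$ and $J$ and acts almost effectively, so that $\fh$ contains no non-zero ideal of $\fg$. We write $H^0$ for the identity component of $H$. Properness means that $\dim M=2n+2\geq4$ and $\lambda\ne0$.

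Invariant forms are regarded as forms on $\fg$ and extended complex linearly. Thus $d\phi(X,Y)=-\phi([X,Y])$ for a $1$-form $\phi$, the kernel of $\omega$ is $\fh$, and
\[ \fg':=\ker\lambda\supset\fh+[\fg,\fg] \]
is an ideal of codimension one. The preimage $\fl\subset\fg^\bC$ of $T^{0,1}_{eH}M$ is an $\Ad(H)$-invariant subalgebra with
\begin{equation}\label{lEqu}
\fl+\bar\fl=\fg^\bC,\qquad \fl\cap\bar\fl=\fh^\bC,\qquad \omega(\fl,\fl)=0 .
\end{equation}
It coincides with its $\omega$-orthogonal complement. We set $\fl_0:=\fl\cap\ker\lambda$.

An element $X$ of the normalizer of $\fh$ defines a $G$-invariant vector field on the covering $G/H^0$ of $M$. This field preserves $\omega$ if and only if $\cL_X\omega=0$ on $\fg$, and it preserves $J$ if and only if $[X,\fl]\subset\fl$. Both conditions hold if $X$ is central.

\subsection{A criterion for the Vaisman property}

\begin{Lem}\label{critLemma}
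Let $D$ be a $G$-invariant vector field which preserves $\omega$ and $J$ and satisfies $\lambda(D)=1$. Put $\phi:=-\iota_D\omega$. Then $\omega=d_\lambda\phi$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is of Vaisman type;
\item[(ii)] $\phi\in\spn_\bR\{\lambda,J^*\lambda\}$;
\item[(iii)] $\phi(\fl_0)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The first claim is \eqref{CartanEqu}. A real $1$-form on $\fg/\fh$ is determined by its restriction to $\fl$, where $J^*\lambda=-i\lambda$. So (ii) and (iii) are equivalent.

Assume (ii). Then $\spn_\bR\{D,JD\}=\spn_\bR\{Z,\xi\}$. Since $D$ and $JD$ are holomorphic, so is $Z$. Hence $D$ and $Z$ are Killing fields. They are linearly independent, because $\lambda(D)=1$ and $\lambda(Z)=0$. Therefore $\xi$ is a Killing field, and it is parallel because $d\lambda=0$.

Assume (i). The Levi-Civita connection of the local pseudo-K\"ahler metrics is
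\[ \tilde\nabla_XY=\nabla_XY-\tfrac12\big(\lambda(X)Y+\lambda(Y)X-g(X,Y)\xi\big). \]
Hence $\tilde\nabla_\xi=\nabla_\xi-\frac12\lambda(\xi)\mathrm{Id}$ and $\cL_\xi J=\nabla_\xi J=\tilde\nabla_\xi J=0$. Thus $\cL_\xi\omega=0$, and \eqref{CartanEqu} gives $\lambda(\xi)\omega=d_\lambda\theta$ with $\theta=J^*\lambda$. As $\iota_Dd\theta=\cL_D\theta=0$, contraction with $D$ yields
\[ \lambda(\xi)\phi=\theta-\theta(D)\lambda . \]
The right-hand side is not zero. So $\lambda(\xi)\neq0$, and (ii) follows.
\end{proof}

\section{Homogeneous Vaisman manifolds of reductive groups}

\subsection{Parabolic subalgebras}

In this subsection $\fg'$ is any real reductive Lie algebra and $\fa$ is its complexification. We represent $\fg'$ by the sum of the adjoint representation and a faithful real diagonal representation of the center. Then the trace form $B(X,Y)=\tr XY$ is non-degenerate, and $\fa$ contains the semisimple and nilpotent parts $X_s,X_n$ of its elements. Note that $B(X,Y)=B(X_s,Y)$ if $[X,Y]=0$. The symbol $\perp$ refers to $B$. Root spaces and coroots are denoted by $\fa_\beta$ and $h_\beta$, and $\Phi(\fq)$ is the set of roots of a subalgebra $\fq$ containing a given Cartan subalgebra.

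The three lemmas below are known, see \cite[Ch.\ VIII, \S10]{B}, \cite{W} and \cite{OW,DG1} respectively. We include the short proofs.

\begin{Lem}\label{nilLemma}
Let $\fm\subset\fa$ be the centralizer of a semisimple element. A subalgebra $\fq\subset\fm$ such that $\fq^\perp\cap\fm$ consists of nilpotent elements is parabolic in $\fm$.
\end{Lem}

\begin{proof}
The form $B$ vanishes on $\fq^\perp\cap\fm$, which is therefore an ideal of $\fq$. By Engel's theorem it lies in the nilpotent radical of a Borel subalgebra of $\fm$. Taking orthogonal complements in $\fm$, we see that $\fq$ contains this Borel subalgebra.
\end{proof}

\begin{Lem}\label{LeviLemma}
Let $\fq\subset\fa$ be parabolic with $\fq+\bar\fq=\fa$. Then $\fc=\fq\cap\bar\fq$ contains a Cartan subalgebra $\ft=\bar\ft$ of $\fa$. If $\ft$ acts on $\fa/\fc$ with trace zero, then $\fc$ is a Levi factor of $\fq$.
\end{Lem}

\begin{proof}
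Any two parabolic subalgebras have a Cartan subalgebra of $\fa$ in common. Since the Cartan subalgebras of $\fc$ are conjugate, we can take for $\ft$ the complexification of a Cartan subalgebra of $\fc\cap\fg'$. Write $\Phi(\fq)=\{\beta\mid\beta(y)\ge0\}$ with $y\in\ft$. The trace condition says that the roots of $\fc$ add up to zero. So they all vanish on $y$, and $\fc$ lies in the Levi factor of $\fq$ containing $\ft$. Both have codimension $2\dim\fa/\fq$ in $\fa$.
\end{proof}

\begin{Lem}\label{polLemma}
Let $v\in\fg'$ have centralizer $\fk$, and let $\fq\subset\fa$ be a subalgebra with $\fq+\bar\fq=\fa$, $\fq\cap\bar\fq=\fk^\bC$ and $B(v,[\fq,\fq])=0$. Then $\fq$ is parabolic with Levi factor $\fk^\bC$, and $v$ is semisimple.
\end{Lem}

\begin{proof}
We have $[\fq,v]\subset\fq^\perp$, and both spaces have dimension $\dim\fq/\fk^\bC=\dim\fa/\fq$. So the orbit of $v$ under the group generated by $\ad\fq$ is open in $v+\fq^\perp$. Hence $\tr(v+u)^j$ is independent of $u\in\fq^\perp$ for all $j\geq1$, and its leading term $\tr u^j$ vanishes. By Lemma \ref{nilLemma}, $\fq$ is parabolic. Since $\fk$ preserves the symplectic form $B(v,[\cdot,\cdot])$ on $\fg'/\fk$, Lemma \ref{LeviLemma} applies. Finally, $v$ is central in the Levi factor $\fk^\bC$, hence semisimple.
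\end{proof}

\subsection{The data associated with an invariant structure}\label{dataSec}

Now let $M=G/H$ be proper and $\fg$ reductive. Choose a central element $D$ with $\lambda(D)=1$. Then $\fg=\bR D\oplus\fg'$, and Lemma \ref{critLemma} applies:
\[ \omega=d\phi-\lambda\wedge\phi,\qquad \phi(D)=0,\qquad \phi|_{\fg'}=B(v,\cdot) \]
for some $\Ad(H)$-invariant $v\in\fg'$. The centralizer $\fk$ of $v$ in $\fg'$ is the kernel of $\omega|_{\fg'}$. If $Z\in\fg'$ represents the Reeb field, then $\phi(Z)=1$ and therefore
\begin{equation}\label{kEqu}
\fk=\fh+\bR Z,\qquad \fh=\fk\cap\ker\phi,\qquad \dim\fg'/\fk=2n .
\end{equation}
By \eqref{lEqu} we have $D\notin\fl$ and $\lambda|_\fl\ne0$. Hence $\fl$ is a graph,
\begin{equation}\label{graphEqu}
\fl=\{W-\chi(W)D\mid W\in\fq\},
\end{equation}
where $\fq\subset\fa=(\fg')^\bC$ is a subalgebra of codimension $n$ with $\fq+\bar\fq=\fa$, and $\chi$ is a non-zero character of $\fq$ with kernel $\fl_0$. The condition $\omega(\fl,\fl)=0$ becomes
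\begin{equation}\label{cocycleEqu}
\phi([W,W'])=\chi(W)\phi(W')-\chi(W')\phi(W),\qquad W,W'\in\fq .
\end{equation}

\begin{Prop}\label{VaismanProp}
If $M$ is of Vaisman type, then $v$ is semisimple and non-central, $\fq$ is parabolic with Levi factor $\fq\cap\bar\fq=\fk^\bC$, and $\chi=\zeta\phi|_\fq$ for some $\zeta\in\bC\setminus\bR$.

Conversely, let $(v,\fq,\zeta)$ be such data in a reductive Lie algebra $\fg'$, and let $G$ be a connected group with Lie algebra $\bR D\oplus\fg'$ in which $\fh=\fk\cap\ker\phi$ generates a closed subgroup $H$. Then $\omega=d_\lambda\phi$ and \eqref{graphEqu} define an invariant proper structure of Vaisman type on $G/H$.
\end{Prop}

\begin{proof}
By Lemma \ref{critLemma}, $\phi|_\fq$ is a multiple of $\chi$, so $\phi([\fq,\fq])=0$. Having codimension $n$, the subspace $\fq$ is maximal isotropic for $d\phi$ and contains its kernel $\fk^\bC$. Counting dimensions gives $\fq\cap\bar\fq=\fk^\bC$, and Lemma \ref{polLemma} applies. Since $\phi(Z)=1$, we can write $\chi=\zeta\phi|_\fq$. The number $\zeta$ is not real, because $Z-\zeta D\notin\fh^\bC$.

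For the converse, note that $B$ is non-degenerate on $\fk$, so $\phi|_\fk\ne0$. It follows that $\ker\omega=\fh$. As $v$ is central in the Levi factor, $\phi|_\fq$ is a character. So \eqref{cocycleEqu} holds, and $\zeta\notin\bR$ gives the rest of \eqref{lEqu}. Now apply Lemma \ref{critLemma}.
\end{proof}

\section{Invariant structures on tangent bundles of projective spaces}\label{exSec}

\subsection{A construction of homogeneous examples}

Let $\eps=\pm1$, let $k,l\ge0$ and put $m=k+l+1$. Consider the orthogonal sum $E=E_0\oplus E_1$ of two Hermitian spaces, where $E_0$ has a basis $(e_1,e_2)$ with Gram matrix $\diag(1,\eps)$ and $E_1$ has signature $(k,l)$. Recall that $T_{[x]}\bP(E)=\Hom(\bC x,E/\bC x)$. The tangent vectors
\[ x\mapsto ry,\qquad\text{where}\quad \langle x,x\rangle=1,\quad\langle y,y\rangle=\eps,\quad\langle x,y\rangle=0,\quad r>0, \]
form an open subset $M^\eps_{k,l}\subset T\bP(E)$ of complex dimension $2m$. We denote its complex structure by $J$.

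Let $t\in\bR$ act on the fibers by $e^{-t}$, with generator $D$. By Witt's theorem, $G=\bR\times\SU(E)$ is transitive on $M^\eps_{k,l}$. The stabilizer $H$ of $e_1\mapsto e_2$ consists of the elements of $\SU(E)$ which act on $E_0$ by a scalar. Thus
\[ M^\eps_{k,l}=\bR\times P,\qquad P=\SU(E)/H . \]
The subalgebra $\fl$ is the isotropy algebra for the holomorphic action of $\fg^\bC$ on $T\bP(E)$. It is given by \eqref{graphEqu} with
\begin{equation}\label{modelEqu}
\fq=\{W\in\fsl(E)\mid We_1\in\bC e_1,\ WE_0\subset E_0\},\qquad \chi(W)=W_{11}-W_{22}.
\end{equation}

For $a\in\bR$ and $b\in\bC$, let $S$ be the self-adjoint endomorphism of $E$ which vanishes on $E_1$ and is given on $E_0$ by
\[ S=\begin{pmatrix}a&\eps\bar b\\ b&-a\end{pmatrix}. \]
The real $1$-form $\phi_{a,b}(W)=-i\tr(SW)$ on $\su(E)$, extended by $\phi_{a,b}(D)=0$, is $\Ad(H)$-invariant and vanishes on $\fh$. With $\lambda=-d\log r$ we define
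\[ \omega_{a,b}:=d_\lambda\phi_{a,b}=r^{-1}d(r\phi_{a,b}). \]

\subsection{Signatures and quotients}

\begin{Prop}\label{modelProp}
The pair $(\omega_{a,b},J)$ is a $G$-invariant proper locally conformally pseudo-K\"ahler structure on $M^\eps_{k,l}$ if and only if $|b|^2+\eps a^2\neq0$. It is of Vaisman type if and only if $b=0$. Its complex signature is
\begin{enumerate}
\item[(i)] $(m,m)$ if $|b|^2+\eps a^2>0$;
\item[(ii)] $(2k,2l+2)$ if $\eps=-1$ and $a>|b|$;
\item[(iii)] $(2l+2,2k)$ if $\eps=-1$ and $a<-|b|$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $W,W'\in\fq$ we have
\[ \phi_{a,b}(W)=-i\big(a\chi(W)+bW_{12}\big),\qquad [W,W']_{12}=\chi(W)W'_{12}-\chi(W')W_{12}. \]
So \eqref{cocycleEqu} holds, that is, $\omega_{a,b}$ is of type $(1,1)$. Moreover $\phi_{a,b}(\fl_0)=0$ if and only if $b=0$. By Lemma \ref{critLemma} it remains to compute the metric.

A complement of $\fh$ in $\fg$ is spanned by $D$ and the elements
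\[ D'=\frac12\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad N_z=\begin{pmatrix}0&-\eps\bar z\\ z&0\end{pmatrix}\in\su(E_0),\qquad X_C=C-C^*, \]
where $z\in\bC$ and $C\in\Hom(E_0,E_1)$. By \eqref{modelEqu}, $JD=D'$, $JN_z=N_{iz}$ and $JX_C=X_{iC}$. We have
\[ \phi_{a,b}(D')=a,\qquad \phi_{a,b}(N_z)=2\eps\,\mathrm{Im}(\bar bz),\qquad [N_z,N_{iz}]=-4\eps|z|^2D', \]
and the $E_0$-block of $[X_C,X_{iC}]$ is $-2iC^*C$. The $X_C$ are orthogonal to $D$, $D'$ and $N_z$. For $Y=(\mathrm{Re}\,\zeta)D+(\mathrm{Im}\,\zeta)D'+N_z+X_C$ we obtain
\begin{align*}
g(Y,Y)&=-a|\zeta|^2-4\eps\,\mathrm{Re}(\bar b\bar\zeta z)+4\eps a|z|^2+2\tr(SC^*C)\\
&=-\Sigma(\bar\zeta,2\eps\bar z)+2\sum_{j=1}^{m-1}\eps_j\,\Sigma(C_{j1},C_{j2}).
\end{align*}
Here $C$ is written in an orthonormal basis of $E_1$ with signs $\eps_j$, and
\[ \Sigma(c_1,c_2)=a|c_1|^2+2\,\mathrm{Re}(\bar bc_1\bar c_2)-\eps a|c_2|^2 . \]
So $g$ is equivalent to the sum of $k$ copies of $\Sigma$ and $l+1$ copies of $-\Sigma$. The Hermitian form $\Sigma$ has determinant $-(|b|^2+\eps a^2)$, which gives the assertions.
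\end{proof}

\noindent\textbf{Remark:} For $a=0$, the form $r\omega_{0,b}$ is, up to scale and a rotation of the fibers, the canonical symplectic form of $T^*\bP(E)$, transported to the tangent bundle by the Fubini--Study metric. The resulting neutral K\"ahler structure is the one of \cite{GK,AR}. For $m=1$ we recover the structures of \cite[Thms.\ 4.6(ii), 4.9(ii)]{ACHK}.

\medskip
The group $\bR\times\pi_1(P)$ acts on the universal cover $\bR\times\tilde P$ of $M^\eps_{k,l}$ by translations and deck transformations. This action preserves $(\omega_{a,b},J)$ and commutes with the action of the universal cover of $G$.

\begin{Def}\label{excDef}
An \emph{exceptional space} is a quotient $(\bR\times\tilde P)/\Gamma$ by a discrete subgroup $\Gamma\subset\bR\times\pi_1(P)$, endowed with a structure $(\omega_{a,b},J)$ such that $b\ne0$ and $|b|^2+\eps a^2\ne0$.
\end{Def}

Exceptional spaces are homogeneous under a reductive group and are not of Vaisman type.

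\section{Classification of homogeneous locally conformally pseudo-K\"ahler manifolds}

This section is devoted to the following theorem.

\begin{Th}\label{mainThm}
Let $(M=G/H,\omega,J)$ be a homogeneous proper locally conformally pseudo-K\"ahler manifold of arbitrary signature, where $G$ is connected and acts almost effectively. Assume one of the following:
\begin{enumerate}
\item[(a)] $\fg$ is reductive;
\item[(b)] the image of the radical of $N_G(H^0)$ under $\Ad_G$ is relatively compact in $\mathrm{GL}(\fg)$;
\item[(c)] $M$ has finite volume.
\end{enumerate}
Then either $M$ is of Vaisman type, or $\fg\cong\bR\oplus\su(E)$ and $M$ is equivariantly isomorphic to an exceptional space. In the cases (a) and (c), the structures of Vaisman type are those described in Proposition \ref{VaismanProp}.
\end{Th}

\subsection{Reductive groups}

We use the notation of Section \ref{dataSec} and assume that $M$ is not of Vaisman type. By Lemma \ref{critLemma},
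\[ \fl_1:=\fl_0\cap\ker\phi \]
is a hyperplane in $\fl_0$. By \eqref{cocycleEqu} it is an ideal of $\fq$, and $\fq$ acts on the line $\fl_0/\fl_1$ by the character $\chi$.

Suppose that $\ft$ is a Cartan subalgebra of $\fa$ contained in $\fq$. Then $\fq=\ft+[\fq,\fq]$, so $\alpha:=\chi|_\ft$ is not zero. The weights of $\ft$ on $\fq/\fl_1$ are $0$ and $\alpha$. Hence $\alpha\in\Phi(\fq)$ and
\begin{equation}\label{rootEqu}
\fl_1=\ker\alpha\ \oplus\bigoplus_{\beta\in\Phi(\fq)\setminus\{\alpha\}}\fa_\beta,\qquad \fl_0=\fl_1\oplus\fa_\alpha,\qquad \phi(\fa_\alpha)\ne0 .
\end{equation}
The proof of the theorem rests on the next lemma, which we prove at the end of this subsection.

\begin{Lem}\label{keyLemma}
If $\phi(\fl_0)\ne0$, then $B(v,v)\ne0$ and $\fq$ is parabolic.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{mainThm} in case (a)]
Put $\fc=\fq\cap\bar\fq$, choose $\ft=\bar\ft\subset\fc$ as in Lemma \ref{LeviLemma}, and let $\alpha=\chi|_\ft$.

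\smallskip\noindent\emph{Step 1: $\bar\alpha=-\alpha$, and $\fc$ is a Levi factor of $\fq$.}
The codimensions of $\fc$ and $\fh^\bC$ in $\fa$ are $2n$ and $2n+1$. Since $\fh^\bC\subset\fc\cap\fl_0$ and $\ft\not\subset\fl_0$, we get $\fh^\bC=\fc\cap\fl_0$. In particular, $[\fc,\fc]\subset\fh^\bC$, and $\ker\alpha=\ft\cap\fh^\bC$ is stable under complex conjugation. Thus $\bar\alpha=\pm\alpha$. If $\bar\alpha=\alpha$, then $\fa_\alpha\subset\fl_0\cap\bar\fl_0=\fh^\bC\subset\ker\phi$, contrary to \eqref{rootEqu}. So $\bar\alpha=-\alpha$.

Let $\delta\in\ft^*$ be the trace of the action on $\fa/\fc$. An element of $\ker\alpha$ preserves the symplectic form on $\fg^\bC/\fh^\bC$ and acts trivially on $D$ and on $\fc/\fh^\bC$. Hence $\delta$ vanishes on $\ker\alpha$, and $\delta=c\alpha$ with $2c=\delta(h_\alpha)\in\mathbb Z$. As $\bar\delta=\delta$, we have $c=0$. Now Lemma \ref{LeviLemma} applies.

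\smallskip\noindent\emph{Step 2: $\fa$ is simple, and $\fc$ is the centralizer of $h_\alpha$.}
The real vector $v$ is orthogonal to $\fl_1+\bar\fl_1$. By \eqref{rootEqu} and $\fq+\bar\fq=\fa$, this sum contains $\ker\alpha$ and all $\fa_\beta$ with $\beta\ne\pm\alpha$. Therefore
\begin{equation}\label{vEqu}
v\in\fs_\alpha:=\fa_{-\alpha}\oplus\bC h_\alpha\oplus\fa_\alpha .
\end{equation}
The simple ideal of $\fa$ containing $v$ is stable under complex conjugation. By \eqref{kEqu}, its orthogonal complement is the complexification of an ideal of $\fg$ contained in $\fh$. So this complement is zero and $\fa$ is simple.

Since $B(v,v)\neq0$, the element $v\in\fs_\alpha$ is conjugate to a non-zero multiple of $h_\alpha$. So the centralizer of $h_\alpha$ has codimension $2n$. It contains $\fc$, because for a root $\beta$ of $\fc$ we have $h_\beta\in[\fc,\fc]$ and thus $\alpha(h_\beta)=0$. Hence it equals $\fc$.

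\smallskip\noindent\emph{Step 3: the root system.}
Choose a positive system contained in $\Phi(\fq)$. The root $\alpha\in\Phi(\fq)\setminus\Phi(\fc)$ is positive. It is simple, since otherwise $\fa_\alpha=[\fa_\beta,\fa_\gamma]\subset\fl_1$ for two positive roots $\beta,\gamma$. The roots orthogonal to $\alpha$ are those of the standard Levi factor $\fc$. Consequently,
\begin{equation}\label{orthEqu}
\text{no root orthogonal to $\alpha$ involves $\alpha$ in its expansion in simple roots.}
\end{equation}
A dominant root involves all simple roots, so it is not orthogonal to $\alpha$.

In the types $B$, $C$, $F$, $G$, the highest root and the highest short root are multiples of two different fundamental weights. One of them is orthogonal to $\alpha$, so these types do not occur.

In the types $D_m$ ($m\geq4$) and $E$, the highest root $\mu$ is a fundamental weight, necessarily the one of $\alpha$. Normalize the roots to have squared length $2$. Then the coefficient of $\alpha$ in $\mu$ is $(\mu,\mu)=2$. If $\beta$ is a simple root adjacent to $\alpha$, then $(\mu,\alpha)=(\mu-\alpha,\beta)=1$, so $\mu-\alpha-\beta$ is a root. It is orthogonal to $\alpha$ and involves $\alpha$, contradicting \eqref{orthEqu}.

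Hence $\fa$ is of type $A_m$, $m\ge1$. As the highest root is not orthogonal to $\alpha$, this simple root is an end of the Dynkin diagram. We can therefore identify $\fa=\fsl(E)$, $E=\bC^{m+1}$, in such a way that the positive roots correspond to upper triangular matrices and $h_\alpha=\diag(1,-1,0,\dots,0)$. By Step 2, $(\fq,\chi)$ is then given by \eqref{modelEqu}, with $E_0=\spn\{e_1,e_2\}$.

\smallskip\noindent\emph{Step 4: the real form.}
The conjugation of $\fsl(E)$ with respect to $\fg'$ is either $W\mapsto-W^*$ for a non-degenerate Hermitian form, or $W\mapsto jWj^{-1}$ for an antilinear map $j$. By Step 1 it maps $h_\alpha$ to $-h_\alpha$. In the second case $j$ preserves the image $E_0$ of $h_\alpha$. Then $\fq+\bar\fq=\fa$ preserves $E_0$, so $m=1$. But all real forms of $\fsl(2,\bC)$ are also of the first kind. Thus $\fg'=\su(E)$, and $h_\alpha$ is self-adjoint. Its eigenspaces $\bC e_1$, $\bC e_2$ and $E_1=\ker h_\alpha$ are mutually orthogonal. After changing the sign of the form if necessary and rescaling $e_1,e_2$, we are in the setting of Section \ref{exSec}. By \eqref{vEqu}, $v\in\su(E_0)$, that is, $\phi=\phi_{a,b}$ for some $(a,b)$. Proposition \ref{modelProp} gives $b\ne0$ and $|b|^2+\eps a^2\neq0$.

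\smallskip\noindent\emph{Step 5: the isotropy group.}
We may take $G=\bR\times\widetilde{\SU}(E)$. Let $u\in\SU(E)$ be the image of an element of $H$. It normalizes $\fq$, so it preserves $\bC e_1$ and $E_0$, and being unitary it is diagonal on $E_0$. It also fixes $v$, so it commutes with $S$. Since $b\neq0$, it acts on $E_0$ by a scalar. Thus $H\subset\bR\times H_1$, where $P=\widetilde{\SU}(E)/H_1$, and $H^0=H_1^0$. Hence $\Gamma=H/H^0$ is a discrete subgroup of $\bR\times H_1/H_1^0=\bR\times\pi_1(P)$, and $M=(\bR\times\tilde P)/\Gamma$.
\end{proof}

The statement of Lemma \ref{keyLemma} is suggested by Panyushev's theorem \cite{P} that an algebraic homogeneous space of rank one is either spherical or parabolically induced from a quotient of $\mathrm{SL}(2,\bC)$ by a finite group. The proof below is direct and does not require $\fl_1$ to be algebraic.

\begin{proof}[Proof of Lemma \ref{keyLemma}]
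Consider the $\fq$-submodule $V:=\fl_1^\perp\subset\fa$. It contains $v$ and $\fq^\perp$.

\smallskip\noindent\emph{Step 1: the semisimple part of every $w\in V$ is conjugate to a multiple of $v_s$.}
If $W\in\fa$ is orthogonal to $\bC v+[\fq,v]$, then $\phi(W)=0$ and $\phi([\fq,W])=0$. So $\omega(\fl,W)=0$, which gives $W\in\fl$ and hence $W\in\fl_1$. This proves that
\[ V=\bC v+[\fq,v]. \]
Therefore the multiples of the conjugates of $v$ under the group generated by $\ad\fq$ fill a non-empty open subset of $V$. Let $\pi$ be the adjoint quotient map of $\fa$. Two elements have the same image under $\pi$ if and only if their semisimple parts are conjugate. The restriction of $\pi$ to a Cartan subalgebra is finite, so $\pi(\bC v_s)$ is Zariski closed. Hence it contains $\pi(V)$, as claimed. Since the Weyl group is finite, we also obtain:
\begin{itemize}
\item[$(*)$] In any Cartan subalgebra, the elements conjugate to $w_s$ for some $w\in V$ lie on finitely many lines through $0$.
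\end{itemize}

\noindent\emph{Step 2: $B(v,v)\ne0$.}
A solvable ideal $\fr$ of $\fq$ acts by scalars on each composition factor of the representation of $\fq$ which defines $B$. Thus $B(\fr,[\fq,\fq])=0$. If $\fr$ consists of nilpotent elements, then even $B(\fr,\fq)=0$.

Suppose that $B(v,v)=0$. By Step 1, $B$ vanishes on $V$. So $V\subset V^\perp=\fl_1$ is an ideal of $\fq$, which is solvable by Cartan's criterion. Hence $\phi([\fq,\fq])=B(v,[\fq,\fq])=0$. This contradicts \eqref{cocycleEqu}, since $\chi\ne0$ and $\phi(\fl_0)\neq0$.

Together with Step 1, this shows that an element $w\in V$ is nilpotent if and only if $B(w,w)=0$.

\smallskip\noindent\emph{Step 3: $\fq$ contains a Cartan subalgebra of $\fa$.}
The ideal $V\cap\fl_1$ of $\fq$ consists of isotropic, hence nilpotent, elements. By the observation in Step 2,
\[ \fq\subset(V\cap\fl_1)^\perp=\fl_1+V . \]
So there exists $X\in\fq\cap V$ with $\chi(X)=1$. It acts on $\fl_0/\fl_1$ as the identity and is therefore not nilpotent. Put $s=X_s$, so that $B(X,s)=B(s,s)=B(X,X)\ne0$. Let $\fm$ be the centralizer of $s$ in $\fa$.

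For $w\in V\cap\fm$, the element $w_s$ can be moved into a fixed Cartan subalgebra by an inner automorphism of $\fm$, which fixes $s$. By $(*)$, the rational function $B(w,s)^2/B(w,w)$ takes only finitely many values on the vector space $V\cap\fm$. So it is constant, and evaluation at $X$ gives $B(w,s)^2=B(s,s)B(w,w)$. Polarizing, we get
\[ B(w,s)B(w',s)=B(s,s)B(w,w'),\qquad w,w'\in V\cap\fm . \]
Let $u\in\fq^\perp\cap\fm$. The choice $(w,w')=(u,X)$ gives $B(u,s)=0$, and then $(w,w')=(u,u)$ gives $B(u,u)=0$. Thus $u$ is nilpotent.

Since $\ad s$ is a polynomial in $\ad X$, it preserves $\fq$. So $\fq=(\fq\cap\fm)\oplus[s,\fq]$, and the second summand is orthogonal to $\fm$. Hence $(\fq\cap\fm)^\perp\cap\fm=\fq^\perp\cap\fm$. By Lemma \ref{nilLemma}, $\fq\cap\fm$ is parabolic in $\fm$. It contains a Cartan subalgebra $\ft$ of $\fm$, which is also a Cartan subalgebra of $\fa$.

\smallskip\noindent\emph{Step 4: $\fq$ is parabolic.}
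By \eqref{rootEqu}, $h_\alpha\in V$. Suppose that $\beta$ is a root with $\pm\beta\notin\Phi(\fq)$. Then $\beta\neq\pm\alpha$ and $\fa_{\pm\beta}\subset\fq^\perp\subset V$. Write $h_\alpha=h'+ch_\beta$ with $0\neq h'\in\ker\beta$. Since $h'$ commutes with $\fs_\beta\cong\fsl(2,\bC)$, the subset
\[ h'+ch_\beta+\fa_\beta+\fa_{-\beta}\subset V \]
contains a conjugate of $h'+zh_\beta$ for every $z\in\bC^*$. These elements span infinitely many lines, contrary to $(*)$. So $\Phi(\fq)\cup-\Phi(\fq)$ is the whole root system, which means that $\fq$ is parabolic.
\end{proof}

\subsection{Normalizers with compact radical}

As in \cite{ACHK}, we consider the structure induced on $N_G(H^0)/H^0$. We call $X\in\fg$ \emph{elliptic} if $\ad X$ is semisimple on $\fg$ with purely imaginary eigenvalues.

\begin{proof}[Proof of Theorem \ref{mainThm} in case (b)]
Let $\fn$ be the normalizer of $\fh$ in $\fg$ and $\fz$ its radical. By assumption, the elements of $\fz$ are elliptic. Since $[\fn,\fz]$ acts nilpotently in every representation of $\fn$, it is central in $\fg$. For $X\in\fz$ this gives $(\ad X)^2\fn=0$, and so $[X,\fn]=0$. Hence $\fn$ is reductive with center $\fz$, and $\fg$ is completely reducible under $\fn$ and under its ideal $\fh$. Write
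\[ \fg=\fh\oplus\ff\oplus\fp, \]
where $\ff$ is an ideal of $\fn$ complementary to $\fh$, and $\fp$ is $\fn$-invariant. Then $\fp=[\fh,\fp]$, and $\ff$ is the space of $\fh$-invariant vectors in $\fg/\fh$. It follows that $\ff$ is $J$-invariant and contains $Z$, that $\omega(\ff,\fp)=0$, and that all $\fh$-invariant $1$-forms vanish on $\fp$. So $(\omega,J)$ restricts to a left-invariant locally conformally pseudo-K\"ahler structure on a group with the reductive Lie algebra $\ff$, and $\lambda|_\ff\neq0$. This structure is proper if $\dim\ff\geq4$.

Choose $D$ in the center of $\ff$ with $\lambda(D)=1$, and put $\phi=-\iota_D\omega$. The form $\phi$ is $\fh$-invariant, so it vanishes on $\fp\supset[D,\fg]$. Hence $\cL_D\phi=0$. By \eqref{CartanEqu}, $\cL_D\omega=\omega-d_\lambda\phi$, and therefore $\cL_D^2\omega=\cL_D\omega$. Since $D\in\fz$ is elliptic, we conclude that
\[ \cL_D\omega=0,\qquad\omega=d_\lambda\phi . \]
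The forms $\phi$, $\lambda$ and $J^*\lambda$ are determined by their restrictions to $\ff$. We distinguish two cases.

Suppose first that $\phi\in\spn_\bR\{\lambda,J^*\lambda\}$. Then the plane spanned by $D$ and $Z$ is $J$-invariant, so $D+\zeta Z\in\fl$ for some $\zeta\in\bC\setminus\bR$. We claim that $Z$ is elliptic. If $\dim\ff=2$, then $Z\in\ff\subset\fz$. Otherwise the structure on $\ff$ is of Vaisman type by Lemma \ref{critLemma}. By Proposition \ref{VaismanProp}, $\bC Z=\fq\cap\bar\fq$ is then a Levi factor of a proper parabolic subalgebra $\fq$ of $(\ff\cap\fg')^\bC$. So this Lie algebra is $\fsl(2,\bC)$, its two roots are exchanged by complex conjugation, and $Z$ is an imaginary multiple of a coroot. This proves the claim.

The commuting semisimple operators $\ad D$ and $\ad Z$ have joint eigenvalues $(ix,iy)$ with $x,y\in\bR$, and such a pair is determined by $ix+\zeta iy$. Hence $\ad D$ is a polynomial in $\ad(D+\zeta Z)$ and preserves $\fl$. Lemma \ref{critLemma}, applied on $G/H^0$, shows that $M$ is of Vaisman type.

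Suppose now that $\phi\notin\spn_\bR\{\lambda,J^*\lambda\}$. Then $\dim\ff\geq4$, and the structure on $\ff$ is not of Vaisman type. By case (a), $\ff'=\ff\cap\fg'$ is simple. Let $\fr$ be the radical of $\fg'$, which is an ideal of $\fg$. Complete reducibility gives $\fr=(\fr\cap\fn)+[\fh,\fr]$. The first summand is a solvable ideal of $\fh\oplus\ff'$, so it lies in $\fh$. Thus $\phi$ and $\lambda$ both vanish on the ideal $\fr$, and $\fr\subset\ker d_\lambda\phi=\fh$. Hence $\fr=0$. So $\fg'$ is semisimple, $\fg$ is reductive, and case (a) applies.
\end{proof}

\subsection{Manifolds of finite volume}

Case (c) of Theorem \ref{mainThm} follows from case (a) and the next proposition. Its proof uses the boundedness of the orbit of $\omega$, as do the classifications of compact homogeneous symplectic and locally conformally symplectic manifolds by Zwart and Boothby \cite{ZB} and Boucetta \cite{Bo}. Without the complex structure the group need not be reductive \cite{Bo}.

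\begin{Prop}\label{volProp}
If $M=G/H$ has finite volume, then $\fg$ is a compact Lie algebra and $M$ is compact.
\end{Prop}

\begin{proof}
Let $U\subset\wedge^2\fg^*$ be the span of the $G$-orbit of $\omega$. The orbit map $G/H\to U$ identifies $U^*$ with a $G$-invariant space of continuous functions on $M$. The function
\[ \psi(f)=\int_M\min(1,|f|)\,d\mathrm{vol},\qquad f\in U^*, \]
is continuous, $G$-invariant, positive for $f\neq0$ and non-decreasing along rays. For small $c>0$, the set $\{\psi<c\}$ is thus a bounded invariant neighborhood of $0$. Hence $G$ acts on $U$ through a relatively compact group.

Let $\fii$ be the ideal of all $X\in\fg'$ which act trivially on $U$. Then $\fg/\fii$ embeds in $\bR\oplus\mathfrak{so}(U)$ and is a compact Lie algebra. Choose any $D\in\fg$ with $\lambda(D)=1$. Every $\eta\in U$ satisfies $d\eta=\lambda\wedge\eta$. So for $X\in\fii$, formula \eqref{CartanEqu} gives $d_\lambda\iota_X\eta=0$, and in particular
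\begin{equation}\label{iEqu}
\eta(X,[D,Y]+Y)=0,\qquad X\in\fii,\quad Y\in\fg' .
\end{equation}
For $X,Y\in\fii$ this implies $(\cL_D\eta)(X,Y)=2\eta(X,Y)$. The operator $\cL_D-2$ is invertible on $U$, so all elements of $U$ vanish on $\fii\times\fii$. Since $\ad D+1$ is invertible on $\fg'/\fii$, equation \eqref{iEqu} now yields $\omega(\fii,\fg')=0$. In other words, $\iota_X\omega\in\bR\lambda$ for all $X\in\fii$.

As $\fii$ is an ideal, the holomorphic vector fields on $M$ generated by its elements are real multiples of the Reeb field at every point. The ratio of two of them is a real holomorphic function where it is defined, hence locally constant. By analyticity and almost effectiveness, $\dim\fii\le1$.

Suppose that $\fii=\bR X\ne0$. Then $X\notin\fh$, so $\iota_X\omega=c\lambda$ with $c\neq0$. Write $\Ad_xX=\kappa(x)X$ with a homomorphism $\kappa:G\to\bR^{>0}$. The function $\omega(\Ad_xX,\Ad_xD)=c\kappa(x)$ is bounded, so $\kappa=1$. Thus $\fii$ is central in all cases.

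The radical $\fr$ of $\fg$ maps to the center of $\fg/\fii$, that is, $[\fg,\fr]\subset\fii$. So $\fr$ acts nilpotently on $\fg$, and hence trivially on $U$. This gives $\fr\cap\fg'\subset\fii$, and it follows that $\fr$ is abelian. A Levi subalgebra $\fs$ acts nilpotently on $\fr$, hence trivially. So $\fg=\fr\oplus\fs$ is reductive, and $\fs$ is compact because it embeds in $\fg/\fii$.

Finally, $\fs$ generates a compact normal subgroup $K$. The quotient $K\backslash M=G/KH$ is an abelian Lie group of finite Haar measure. So it is compact, and so is $M$.
\end{proof}

This completes the proof of Theorem \ref{mainThm}.

\subsection{Consequences and conformal actions}\label{consSec}

Combining the theorem with Proposition \ref{modelProp}, we obtain:

\begin{Cor}\label{signCor}
Under the assumptions of Theorem \ref{mainThm}, let $(p,q)$ be the complex signature of $M$. Then $M$ is of Vaisman type unless $p=q$ or both $p$ and $q$ are even. In particular, it is of Vaisman type if $\dim_\bC M$ is odd. All the excluded signatures with $p+q\ge2$ occur for non-Vaisman structures.
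\end{Cor}

\noindent\textbf{Remark:} An exceptional space which is not of neutral signature has $\eps=-1$. The normalizer of $\fh$ then contains $\su(E_0)\cong\fsl(2,\bR)$. So if $N_G(H^0)$ is compact and the signature is not neutral, then $M$ is of Vaisman type, for any Lie group $G$. This contains \cite[Thm.\ 4.10]{ACHK}. The positive definite exceptional spaces are those with $\eps=-1$, $k=0$ and $a<-|b|$. They are modelled on the complement of the zero section in the tangent bundle of complex hyperbolic space.

\begin{Cor}\label{compactCor}
A compact homogeneous proper locally conformally pseudo-K\"ahler manifold is one of the following:
\begin{enumerate}
\item[(i)] a manifold of Vaisman type, which is a holomorphic principal bundle of elliptic curves over a flag manifold;
\item[(ii)] a Hopf surface $(\bC^2\setminus\{0\})/\Gamma$, with $\Gamma\subset\bR^*$ discrete and cocompact;
\item[(iii)] the quotient of the complement of the zero section in $T\bC P^m$, $m\ge2$, by the powers of a real number $c>1$.
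\end{enumerate}
In (ii) and (iii) the structure is $(\omega_{a,b},J)$ with $b\ne0$. It has neutral signature and is not of Vaisman type.
\end{Cor}

\begin{proof}
By Proposition \ref{volProp}, $\fg$ is compact. In the non-Vaisman case $E$ is therefore definite, and $P$ is the unit tangent bundle of $\bC P^m$. It is simply connected for $m\geq2$ and equals $S^3/\{\pm1\}$ for $m=1$. This gives (ii) and (iii).

In the Vaisman case, $H$ lies in $N=N_G(\fq)$, and $G/N$ is the flag manifold of $\fq$. As $G/N$ is simply connected, $N$ is connected. Its Lie algebra is $\bR D+\fk$, which normalizes $\fl$ and has derived algebra in $\fh$. So $N/H$ is a $2$-dimensional torus, acting holomorphically along the fibers of the holomorphic map $M\to G/N$.
\end{proof}

\noindent\textbf{Example:} The alternative of Theorem \ref{mainThm} fails without the assumptions (a)--(c), even if $N_G(H)$ is reductive. Let $n\ge2$ be even, and consider
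\[ M=\bC^*\times\bC^n,\qquad g=\frac{|dz|^2+|dw|^2}{|z|^2}. \]
The group $G=(\bC^*\times\mathrm U(n))\ltimes\bC^n$ acts transitively by the holomorphic isometries $(z,w)\mapsto(cz,|c|Aw+w_0)$, with $H=\mathrm U(n)$ and $N_G(H)=\bC^*\times\mathrm U(n)$. The metric is the product of a circle and a real hyperbolic space, so the Lee form $-2\,d\log|z|$ is not parallel. Since $\dim_\bC M$ is odd, $M$ is not exceptional.

\medskip
Locally conformally pseudo-K\"ahler manifolds can have essential conformal transformations, even when they are compact \cite{CL}. Our last result shows that a transitive reductive group of holomorphic conformal transformations is never essential. Hence case (a) of Theorem \ref{mainThm} also classifies these actions, apart from those on homogeneous pseudo-K\"ahler manifolds, which are covered by \cite{DG1}.

\begin{Prop}
Let a connected reductive Lie group $G$ act transitively by holomorphic conformal transformations on a locally conformally pseudo-K\"ahler manifold $M=G/H$ with $\dim M\geq4$. Then $G$ preserves a metric in the conformal class.
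\end{Prop}

\begin{proof}
We may assume that $G$ is simply connected. The conformal class on $\tilde M=G/H^0$ contains a closed form $\Omega$, unique up to a constant factor. So $x^*\Omega=\rho(x)\Omega$ for a homomorphism $\rho:G\to\bR^{>0}$. The pull-back of $\Omega$ to $G$ equals $\rho\,\omega$, where $\omega$ is left-invariant with kernel $\fh$ and $d\omega=\lambda\wedge\omega$ for $\lambda=-d\log\rho$. The subalgebra $\fl$ defined by $J$ satisfies \eqref{lEqu}. For $h\in H$ we have $\Ad_h^*\omega=c(h)\omega$ with $c(h)>0$, and we must show that $c(h)=1$. Suppose that $c(h)\ne1$.

If $\lambda\neq0$, choose a central $D$ with $\lambda(D)=1$. Then $\omega=d_\lambda\phi$ with $\phi=-\iota_D\omega$, by \eqref{CartanEqu}. If $\lambda=0$, then $\omega$ is uniquely the sum of a $2$-form on the center and a form $d\phi$, where $\phi$ vanishes on the center. The first summand is $\Ad$-invariant and hence zero. In both cases $\Ad_h^*\phi=c(h)\phi$. So the element $v$ of $\fg'=\ker\lambda$ corresponding to $\phi$ is nilpotent.

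We claim that $\fg=\fg'+\fh$. This is trivial for $\lambda=0$. Otherwise, the Jacobson--Morozov theorem provides $y\in\fg'$ with $[y,v]=v$. Then $\phi(y)=0$ and $\phi([y,W])=-\phi(W)$ for $W\in\fg'$, so that $D+y\in\ker\omega=\fh$. This proves the claim.

It follows that $\fg'\cap\fh$ is the kernel of $d\phi|_{\fg'}$, which is the centralizer of $v$, and that $\fl\cap(\fg')^\bC$ satisfies the assumptions of Lemma \ref{polLemma}. So $v$ is semisimple as well as nilpotent. Hence $v=0$ and $\omega=0$, a contradiction.
\end{proof}

\end{document}
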